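\documentclass{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bind}[1]{{\downarrow_{#1}}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\test}[1]{\langle #1\rangle}
\newcommand{\cl}[1]{\ensuremath{\mathrm{#1}}}
\newcommand{\WNL}{\mathrm{paraWNL}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\pEval}{\mathrm{pEval}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\lt}[1]{\mathit{#1}}

\title{The Exact Cost of Nesting Iterated Bindings\\ in Graph Database Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regular expressions with binding query a graph database by storing data values
in variables and comparing them along a path. Praveen and Srivathsan arranged
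these expressions in a hierarchy by the nesting depth of iterated bindings.
They proved that level $i$ can be evaluated in $\Sigma_i$ of the polynomial
hierarchy, and listed four gaps in the complexity of evaluation. We give a
completeness theorem for each of the four.

Every fixed level is \cl{NP}-complete. When the level grows with the input,
evaluation is complete for a nondeterministic time--space class, throughout the
range from \cl{NP} to \cl{PSPACE}. With the query size as parameter, level one
is complete for the known class $\WNL$, and level $i$ is complete for its
extension by a stack of $i$ certificates. Unrestricted evaluation is complete
for the extension by a stack of parameter-bounded height, and is equivalent to
model checking first-order logic with unary transitive closure. Relative to an
oracle, these parameterized classes form a strict hierarchy whose second level
is not contained in \cl{AW[P]}.
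\end{abstract}

\section{Introduction}

The edges of a graph database usually carry data as well as labels, and many
queries compare the data met along a path. Regular expressions with binding
(REWBs) \cite{LTV} do this with scoped variables. Suppose that edges labeled $f$
are flights, with the carrier as data value, and that edges labeled $h$ are
hotel stays. Then $f\bind{x}(f[x^=]^*)$ asks for a journey with one carrier. The
query $(f\bind{x}(f[x^=]^*)\cdot h)^*$ allows a new carrier after each stay. Its
binding is \emph{iterated}: it occurs under a star.

Evaluating REWBs is \cl{PSPACE}-complete \cite{LTV}. Praveen and Srivathsan
\cite{PS} introduced classes $E_1\subseteq E_2\subseteq\cdots$ that limit the
nesting of stars and bindings, and showed that expressiveness grows strictly
along them. Their main complexity theorem places evaluation for $E_i$ in
$\Sigma_i$, against an \cl{NP} lower bound. With the query size as parameter,
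they placed $E_1$ between \cl{W[SAT]} and \cl{W[P]}, and arbitrary REWBs between
\cl{AW[SAT]} and uniform-\cl{XNL}. These three gaps, together with the
parameterized complexity of $E_i$ for $i>1$, are their four open problems.

\emph{Contributions:}
\begin{enumerate}
\item On a graph with $n$ nodes, a query in $E_i$ with $k$ letter occurrences
needs paths of length at most $kn^i$. For fixed $i$, this is asymptotically
optimal, including the leading constant
(Theorems~\ref{thm:short} and~\ref{thm:long}).
\item Evaluation for $E_i$ is \cl{NP}-complete for every $i$. We also find the
exact complexity when the level is bounded by a function of the input length
(Theorem~\ref{thm:classical}).
\item Parameterized evaluation is complete for $\WNL$ at level one, for a class
$\WNL_i$ at level $i$, and for a class $\WNL_*$ at unbounded depth
(Theorem~\ref{thm:param}). The last two classes are defined here by machines.
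Model checking for unary transitive closure logic is also complete for $\WNL_*$
(Theorem~\ref{thm:tc}).
\item Under parameterized logspace reductions, the \cl{W[P]} and \cl{AW[P]} lower
bounds considered in \cite{PS} hold if and only if $\cl{NL}=\cl{P}$. Hardness
for uniform-\cl{XNL}, even under \cl{FPT} reductions, would refute a conjecture
of Pilipczuk and Wrochna (Theorems~\ref{thm:nlp} and~\ref{thm:xnl}).
\item Relative to an oracle, the classes $\WNL_i$ are all distinct and
$\WNL_2\not\subseteq\cl{AW[P]}$ (Theorem~\ref{thm:oracle}).
\end{enumerate}
Membership in \cl{NP} is the easiest of these results. It can already be deduced
from the path bound $(k^2n)^i$ of \cite[Lemma~B.2]{PS}, which is used there to
bound space. Our lower bound for growing depth combines a folded form of the
universal gadget of \cite{PS} with the recursion of Savitch \cite{Sav}, sharing
recursive calls as Stockmeyer and Meyer do \cite{SM}. The parameterized results
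rest on the fact that scoped variables behave as a stack that can be read
anywhere but changed only at the top. The oracle separation needs a lower bound
for circuits with arbitrary monotone gates, which we prove by a top-down
argument.

\emph{Related work:} The class $\WNL$ is due to Elberfeld, Stockhusen and Tantau
\cite{EST,ST}. They showed that finding a path with at most $k$ edge colors is
complete for it, and our result for $E_1$ is close to theirs. Auxiliary stack
automata go back to Ibarra \cite{Iba}. Their polynomial-time versions of bounded
height capture balanced conjunctive queries \cite{AG} and computation on
tree-depth decompositions \cite{PW}. The closest parameterized analogues of our
classes are \cl{XSLP} and the \cl{S}-hierarchy of Bodlaender, Groenland and
Pilipczuk \cite{BGP}; their machines have bounded nondeterminism, whereas ours
do not. Oracles for parameterized classes are studied in \cite{Bot}. Our hard
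functions are variants of the skewed Sipser functions of Chen, Oliveira,
Servedio and Tan \cite{COST}, who analyze them against AND/OR circuits using
random projections. Top-down circuit lower bounds appear in \cite{HJP}, and the
step in which we fix coordinates to maximize a density is familiar from
\cite{GLMWZ}. We know of no intervening improvement of the bounds in \cite{PS}.

\section{Preliminaries}

\subsection{Data Graphs and Queries}

A \emph{data graph} $G$ has finitely many nodes and edges. Each edge is directed
and has a label $\binom{a}{d}$, where $a$ is a letter and $d$ is a data value from
an infinite set. REWBs are given by
\[
r ::= \varepsilon \mid a \mid a[c] \mid r+r \mid r\cdot r \mid r^* \mid a\bind{x}(r),
\]
where $c$ is a Boolean combination of tests $x^=$ and $x^{\ne}$. We call
$\varepsilon$, $a$ and $a[c]$ \emph{atoms}, and $a\bind{x}(r)$ a \emph{binding}.

Let $\nu$ assign data values to the free variables of $r$. We define when a
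path, which may repeat nodes and edges, \emph{matches} $r$ under $\nu$. An empty
path matches $\varepsilon$. An edge labeled $\binom{a}{d}$ matches $a$. It matches
$a[c]$ if $c$ holds when $x^=$ is read as $\nu(x)=d$ and $x^{\ne}$ as
$\nu(x)\ne d$. Union, concatenation and star have their usual meaning, with all
parts matched under the same $\nu$. A path matches $a\bind{x}(r)$ if its first
edge has a label $\binom{a}{d}$ and the rest matches $r$ under $\nu[x\to d]$. We
write $\sem{r}_\nu$ for the set of pairs of nodes joined by a matching path.

The hierarchy of \cite{PS} is defined, for $i\ge1$, by
\begin{align*}
F_0 &::= \varepsilon \mid a \mid a[c] \mid F_0+F_0 \mid F_0\cdot F_0 \mid F_0^*,\\
E_i &::= F_{i-1} \mid E_i+E_i \mid E_i\cdot E_i \mid a\bind{x}(E_i),\\
F_i &::= E_i \mid F_i+F_i \mid F_i\cdot F_i \mid F_i^*.
\end{align*}
The \emph{level} of $r$ is the least $i$ with $r\in E_i$; it is computable in
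polynomial time. Each class is closed under sub-expressions. The outermost
starred sub-expressions of an $E_i$ expression lie in $F_{i-1}$, and the
outermost bindings of an $F_i$ expression lie in $E_i$. Hence no branch of the
syntax tree of an $E_i$ expression contains the pattern ``a star, then a
binding'' $i$ times in succession.

An instance of the \emph{evaluation problem} is a tuple $(G,r,\nu,u,v)$, and the
question is whether $(u,v)\in\sem{r}_\nu$. We write $N$ for its length, $n$ for
the number of nodes, and $k$ for the length of $r$. The number of occurrences of
letters in $r$ is $\|r\|\le k$. The alphabet is part of the input. Two letters
would suffice for our completeness results: replace the $j$th letter by $b^ja$,
subdivide the edges accordingly, and keep the data value on $a$.

\subsection{Parameterized Complexity}

For an instance $(I,k)$ of a parameterized problem, put
$\lambda=\lceil\log_2(|I|+2)\rceil$. Throughout, $f$ denotes a computable
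function, which we may take to be positive, increasing and space constructible.
An \emph{\cl{FPT} reduction} runs in time $f(k)|I|^{O(1)}$ and outputs a
parameter of at most $f(k)$. It is a \emph{pl-reduction} (parameterized logspace
reduction) if it uses space $f(k)+O(\lambda)$. We write $\pEval$ for evaluation
parameterized by the length of the query, and $\pEval_i$ for its restriction to
$E_i$.

The class uniform-\cl{XNL} is nondeterministic space $f(k)\lambda$. Adding the
time bound $f(k)|I|^{O(1)}$ gives \cl{XNLP}. A problem is in \cl{AW[P]} if its
yes-instances are described by
\begin{equation}\label{eq:awp}
\exists y_1\,\forall y_2\,\exists y_3\cdots\; V(I,k,y_1,\dots,y_{f(k)}),
\qquad y_j\in\{0,1\}^\lambda,
\end{equation}
with $V$ decidable in time $f(k)|I|^{O(1)}$. For \cl{W[P]}, all quantifiers are
existential. These are the classes defined by weighted circuit satisfiability
with and without alternating quantifiers; see \cite{CFG}.

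\begin{definition}[Stack machines]
A \emph{stack machine} is a nondeterministic Turing machine with a read-only
input, a work tape of $f(k)+O(\lambda)$ cells, and a stack of \emph{frames}. Each
frame is a string of $f(k)\lambda$ bits. Besides ordinary moves, the machine can
\begin{itemize}
\item \emph{push} a nondeterministically chosen frame,
\item \emph{pop} the top frame, and
\item \emph{read} any bit of any frame, whose address is on the work tape.
\end{itemize}
It starts with one nondeterministically chosen frame, which cannot be popped.
Runs that attempt an illegal move or exceed a bound reject. The class $\WNL_i$
consists of the problems accepted with at most $i$ frames on the stack at any
time. For $\WNL_*$, the bound is $f(k)$ frames.
\end{definition}

With one frame, this is nondeterministic space $f(k)+O(\lambda)$ with a
certificate of $f(k)\lambda$ bits that can be read repeatedly. So $\WNL_1$ is the
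class $\WNL$ of \cite{EST,ST}. All these classes lie in uniform-\cl{XNL}. They
are closed under pl-reductions, since bits of the reduced instance can be
recomputed on demand. A machine can save data on the stack by pushing a frame and
rejecting unless the frame holds that data. It can therefore run recursive
procedures of depth $f(k)$ with $O(\lambda)$ bits of local variables. We assume,
without loss of generality, that a machine accepts only when one frame remains.

\section{Nesting Depth of Iterated Bindings and Length of Paths}

We first determine how long a path must be to witness an answer.

\begin{theorem}\label{thm:short}
If $r\in E_i$ and $(u,v)\in\sem{r}_\nu$, then some path from $u$ to $v$ of length
at most $\|r\|\,n^i$ matches $r$ under $\nu$.
\end{theorem}
\begin{proof}
We use induction on $i$. First let $r\in F_{i-1}$. Then $r$ is an ordinary
regular expression over components $e^1,\dots,e^m$, each of which is an
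occurrence of an atom other than $\varepsilon$ or, if $i>1$, of a binding in
$E_{i-1}$. All components are matched under $\nu$. Regard them as distinct
letters. In the position automaton of $r$, the state reached after reading $e^j$
depends only on $j$. So if two uses of $e^j$ end at the same node of $G$, we may
delete the part of the path between these two ends. We can thus assume that each
component is used at most $n$ times. Each use can be replaced by a path of length
at most $\|e^j\|n^{i-1}$: this is clear for atoms, and is the induction hypothesis
for bindings. The total is at most $\|r\|n^i$.

Now let $r\in E_i$. Each outermost starred sub-expression, and each letter outside
these sub-expressions, is used at most once. Shorten the sub-path of each starred
sub-expression as above, under the valuation in force there. This changes no
valuation elsewhere, and the bounds add up to at most $\|r\|n^i$.
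\end{proof}

For the converse we use a graph $C_b$, with $b\ge1$, whose nodes and data values
are $0,\dots,b$. Every node has loops labeled $\binom{a}{0}$, $\binom{a}{1}$ and
$\binom{c_j}{j}$ for $0\le j\le b$. For $1\le j\le b$ there are also edges
\[
j-1\xrightarrow{\binom{\lt{next}}{0}} j,\qquad
j-1\xrightarrow{\binom{\lt{in}}{j}} 0,\qquad
b\xrightarrow{\binom{\lt{out}}{j}} j .
\]
For an expression $e$, define
\[
\forall y.\,e \;:=\; \bigl(\lt{in}\bind{y}(e\cdot\lt{out}[y^=])\bigr)^* .
\]
If $e\in E_h$, then $\forall y.\,e\in E_{h+1}$. As in the universal gadget of
\cite{PS}, the variable $y$ serves as a return address. Here all nested copies
share the same nodes.

\begin{lemma}\label{lem:forall}
A path from $0$ to $b$ in $C_b$ matches $\forall y.\,e$ under $\nu$ iff it has the
form
$\binom{\lt{in}}{1}\pi_1\binom{\lt{out}}{1}\cdots\binom{\lt{in}}{b}\pi_b\binom{\lt{out}}{b}$,
where each $\pi_j$ leads from $0$ to $b$ and matches $e$ under $\nu[y\to j]$.
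\end{lemma}
\begin{proof}
An iteration that starts at $j-1$ takes the only $\lt{in}$ edge there. It thereby
sets $y=j$ and moves to $0$. It must end with the $\lt{out}$ edge of value $j$,
which leads from $b$ to $j$. No iteration can start at $b$. This gives the stated
form, and every path of that form matches.
\end{proof}

\begin{theorem}\label{thm:long}
For all $i\ge1$, $n\ge2$ and $\ell\ge2i-1$, there is a yes-instance with $n$ nodes,
$r\in E_i$ and $\|r\|=\ell$, in which every witnessing path has length at least
$(\ell-2i+2)(n-1)^i$.
\end{theorem}
\begin{proof}
Take $b=n-1$, the pair $(0,b)$ in $C_b$, and
$r=\forall y_1\cdots\forall y_{i-1}.\,(a^{\ell-2i+1}\,\lt{next})^*$. The innermost
star needs $(\ell-2i+2)b$ edges. By Lemma~\ref{lem:forall}, each quantifier
multiplies the length by at least $b$.
\end{proof}

\section{Complexity of Query Evaluation}\label{sec:eval}

Wherever we give only a proof idea, the complete proof is in the appendix.

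\subsection{Upper Bounds}

\begin{theorem}\label{thm:upper}
Queries of level $i$ can be evaluated nondeterministically in time
$n^iN^{O(1)}$ and, simultaneously, space $O(k\log N)$. The implied constants do not
depend on $i$.
\end{theorem}
\begin{proof}
The algorithm walks over the syntax tree of $r$. It keeps a current node of $G$,
initially $u$, and a \emph{position}: an occurrence of a sub-expression, marked as
being entered or left. It traverses one side of a union, both sides of a
concatenation in order, and the body of a star any number of times. At each letter
it guesses and follows an edge with that letter. If the letter begins a binding,
it records a pointer to the edge, replacing any earlier record for this occurrence
of the binding. It checks conditions by taking the value of $x$ from the record of
the innermost enclosing binding of $x$, or from $\nu$ if there is none. It accepts
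on leaving the root at node $v$.

A binding is never re-entered while the walk is in its scope, so the records give
the correct valuation. Accepting runs therefore trace exactly the matching paths
from $u$ to $v$. By Theorem~\ref{thm:short}, $kn^i$ edges suffice. Between two
edges neither the node nor the records change, so no position needs to be
repeated. We can thus stop the walk after $O(k^2n^i)$ moves, each of which takes
polynomial time. The records and the clock occupy $O(k\log N)$ bits.
\end{proof}

In particular, every fixed level is in \cl{NP}, and $\pEval_i\in\cl{XNLP}$. The
records are used in a restricted way, which gives a sharper parameterized bound.

\begin{lemma}\label{lem:member}
$\pEval_i\in\WNL_i$ for every $i\ge1$, and $\pEval\in\WNL_*$.
\end{lemma}
\begin{proof}[Proof idea]
Bindings that are not separated by a star can have their edges guessed together,
in one frame. A new frame is needed only on passing from a star to a binding,
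which happens at most $i-1$ times along a branch.
\end{proof}

\begin{lemma}\label{lem:det}
REWBs can be evaluated deterministically in time $N^{O(k)}$ and, simultaneously,
space $N^{O(1)}$.
\end{lemma}
\begin{proof}
Compute $\sem{r}_\nu$ recursively as an $n\times n$ Boolean matrix, using union,
product and reflexive transitive closure. For a binding, try the at most $N$ data
values of $G$ in turn, reusing space. Each sub-expression is evaluated at most
$N^k$ times. At most $k\le N$ calls are pending, and each stores a valuation and a
constant number of matrices.
\end{proof}

\subsection{Lower Bounds}

We show that level $h$ on the graph $C_b$ can simulate $b^h$ steps of a machine
with polynomial space. This matches the factor $n^i$ in
Theorem~\ref{thm:upper}.

Let $\varphi$ be built from equations $x=j$, with $0\le j\le b$, using $\wedge$ and
$\vee$. Obtain $\test{\varphi}\in F_0$ by replacing $x=j$ with $c_j[x^=]$, $\wedge$
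with concatenation, and $\vee$ with union. On $C_b$, the relation
$\sem{\test{\varphi}}_\nu$ is the identity if $\nu$ satisfies $\varphi$, and is
empty otherwise. Every Boolean formula on variables with values in $\{0,1\}$ can be
tested in this way, after moving negations to the variables. Write
$\exists x.\,e$ for $a\bind{x}(e)$. This chooses a bit for $x$ without changing the
node, and does not raise the level.

Capital letters denote tuples of $S$ variables. Given a Boolean formula
$\mathrm{step}(X,Y)$, define
\begin{align*}
P_1(X,Y) &:= \exists Z_0\cdots Z_b.\;
 \Bigl\langle Z_0=X\wedge Z_b=Y\wedge\bigwedge_{j=1}^b\mathrm{step}(Z_{j-1},Z_j)\Bigr\rangle
 \cdot\lt{next}^*,\\
P_{h+1}(X,Y) &:= \exists Z_0\cdots Z_b.\;\test{Z_0=X\wedge Z_b=Y}\cdot{}\\
&\qquad \forall y.\,\exists X'Y'.\;
 \Bigl\langle\bigvee_{j=1}^b (y=j\wedge X'=Z_{j-1}\wedge Y'=Z_j)\Bigr\rangle\cdot P_h(X',Y').
\end{align*}
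Scopes extend as far right as possible, and the bound variables are fresh at each
stage.

\begin{lemma}\label{lem:power}
The expression $P_h$ is in $E_h$, and can be built in time polynomial in $h$, $b$,
$S$ and $|\mathrm{step}|$. If $\nu$ assigns bits to $X$ and $Y$, then
$(0,b)\in\sem{P_h(X,Y)}_\nu$ iff $\nu(Y)$ can be reached from $\nu(X)$ by exactly
$b^h$ applications of $\mathrm{step}$.
\end{lemma}
\begin{proof}
The expression $P_{h+1}$ contains one copy of $P_h$, under one new $\forall$. This
gives the level and the size. The last claim is immediate for $h=1$. By
Lemma~\ref{lem:forall}, $(0,b)\in\sem{P_{h+1}}_\nu$ iff there are tuples
$\nu(X)=Z_0,\dots,Z_b=\nu(Y)$ such that $P_h(Z_{j-1},Z_j)$ connects $0$ to $b$ for
every $j$. The claim follows by induction.
\end{proof}

Let $\delta$ be a nondecreasing integer function with $1\le\delta(m)\le m$,
computable in time polynomial in $m$. Let $\Eval[\delta]$ be evaluation restricted
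to instances of level at most $\delta(N)$. As usual, $\cl{NTISP}(t,s)$ denotes
simultaneous nondeterministic time $O(t)$ and space $O(s)$.

\begin{theorem}\label{thm:classical}
Under polynomial-time many-one reductions, $\Eval[\delta]$ is complete for
\[
\bigcup_{c\ge1}\cl{NTISP}\bigl(m^{\,c\,\delta(m^c)},\,m^c\bigr),
\]
where $m$ denotes the input length.
\end{theorem}
\begin{proof}
Membership follows from Theorem~\ref{thm:upper}. For hardness, take a machine for a
language in the class and an input of length $m\ge2$. After increasing $c$, the
machine uses at most $b^h$ steps, where $b=m^c$ and $h=\delta(m^c)\le m^c$. Encode
its configurations by $S=m^{O(1)}$ bits. The Cook--Levin construction gives three
formulas of polynomial size. The formulas $\mathrm{init}(X)$ and $\mathrm{acc}(Y)$
recognize the initial and the accepting configurations. When $X$ is a
configuration, $\mathrm{step}(X,Y)$ says that $Y$ is $X$ or a successor of $X$. By
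Lemma~\ref{lem:power}, the machine accepts iff the query
\[
\exists XY.\;\test{\mathrm{init}(X)\wedge\mathrm{acc}(Y)}\cdot P_h(X,Y)
\]
connects $0$ to $b$ in $C_b$. This instance is built in polynomial time. Its length
$N$ is at least $b$, so its level is at most $h=\delta(b)\le\delta(N)$.
\end{proof}

Logarithmic depth thus gives $\cl{NTISP}(2^{O(\log^2m)},m^{O(1)})$, and depth
$\lceil N^{1/j}\rceil$ gives \cl{PSPACE} for every fixed $j$. For constant depth,
using $E_i\subseteq F_i\subseteq E_{i+1}$, we obtain the following.

\begin{corollary}
For every $i\ge1$, evaluation is \cl{NP}-complete for $E_i$ and for $F_i$. No fixed
level is $\Sigma_2$-hard unless the polynomial hierarchy collapses to \cl{NP}.
\end{corollary}

In the reduction above, the query describes the machine. For the parameterized
problem the graph must describe it, and the query provides only the stack. A stack
of at most $H$ frames, each of $K$ blocks, is held in variables $x_{j,s}$ with
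$j\le H$ and $s\le K$. For $h=H,\dots,1$, define
\begin{equation}\label{eq:stack}
\begin{aligned}
g^h &:= \Bigl(\lt{move}+\sum_{j\le h,\;s\le K}\lt{read}_{j,s}[x_{j,s}^=]+e^{h+1}\Bigr)^*,\\
e^h &:= a\bind{x_{h,1}}\bigl(\cdots a\bind{x_{h,K}}(g^h\cdot\lt{pop})\cdots\bigr),
\end{aligned}
\end{equation}
omitting the summand $e^{H+1}$. Then $e^h\in E_{H-h+1}$, and in particular
$e^1\in E_H$.

\begin{theorem}\label{thm:param}
Under pl-reductions, $\pEval_i$ is complete for $\WNL_i$ for every $i\ge1$, and
$\pEval$ is complete for $\WNL_*$.
\end{theorem}
\begin{proof}[Proof idea]
Once the contents of the stack are left out, a stack machine has only
$2^{O(f(k))}|I|^{O(1)}$ configurations. These become nodes. Edges offer every
possible outcome of a read, and the query $e^1$ permits only the outcomes that
agree with the stack.
\end{proof}

\section{Comparing the Parameterized Classes}\label{sec:compare}

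We first give a description of $\WNL_*$ that mentions neither stacks nor REWBs.
The logic $\cl{FO(TC^1)}$ extends first-order logic by formulas
$[\mathrm{TC}_{y,z}\,\psi](s,t)$, where $y$ and $z$ are single variables and $\psi$
may have further free variables. Such a formula says that $t$ is reachable from $s$
in the graph $\{(y,z)\mid\psi\}$. The model checking problem asks whether a given
finite relational structure satisfies a given sentence. Its parameter is the length
of the sentence.

\begin{theorem}\label{thm:tc}
Model checking for $\cl{FO(TC^1)}$ is complete for $\WNL_*$ under pl-reductions.
Hence $\WNL_*$ is closed under complement, and $\pEval$ is pl-equivalent to its own
complement.
\end{theorem}
\begin{proof}[Proof idea]
REWBs translate directly into the logic. Conversely, a stack machine evaluates a
sentence recursively, using the Immerman--Szelepcs\'enyi algorithm for negated
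closures.
\end{proof}

Next we consider the stronger lower bounds discussed in \cite{PS}.

\begin{theorem}\label{thm:nlp}
With hardness taken under pl-reductions, the following are equivalent:
(a) $\cl{NL}=\cl{P}$; (b) $\pEval_1$ is \cl{W[P]}-hard; (c) $\pEval$ is
\cl{AW[P]}-hard; (d) $\pEval$ is \cl{W[P]}-hard.
\end{theorem}
\begin{proof}
Assume (a). By padding, the predicate $V$ in \eqref{eq:awp} can be verified in
nondeterministic space $f'(k)+O(\lambda)$ for a computable $f'$, given read access
to the $y_j$. If all quantifiers are existential, one frame holds all the $y_j$. So
$\cl{W[P]}\subseteq\WNL_1$. In general, a recursive procedure guesses each
existential $y_j$ and loops over each universal one. So
$\cl{AW[P]}\subseteq\WNL_*$. Theorem~\ref{thm:param} now gives (b) and (c), and
each of these implies (d).

Assume (d). The \cl{P}-complete circuit value problem, with a constant parameter,
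is in \cl{W[P]}. It therefore reduces in logarithmic space to evaluation with
bounded $k$, which is in \cl{NL} by Theorem~\ref{thm:upper}.
\end{proof}

Pilipczuk and Wrochna \cite[Conjecture~1]{PW} conjecture that a longest common
subsequence of $k$ strings of total length $N$ cannot be found in simultaneous time
$N^{f(k)}$ and space $f(k)N^{O(1)}$, for any computable $f$.

\begin{theorem}\label{thm:xnl}
Suppose $\pEval$ is hard for uniform-\cl{XNL} under \cl{FPT} reductions. Then this
conjecture is false. Moreover, for every $\epsilon>0$, every language in
$\cl{NSPACE}(m)$ can be decided deterministically in simultaneous time $2^{O(m)}$
and space $O(2^{\epsilon m})$.
\end{theorem}
\begin{proof}
Compose the reductions with Lemma~\ref{lem:det}. Each problem in uniform-\cl{XNL}
is then solved in time $|I|^{f(k)}$ and space $f(k)|I|^c$, with $c$ independent of
$k$. The existence of a common subsequence of a given length is such a problem:
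keep a counter and one pointer per string. Polynomially many calls recover a longest
subsequence letter by letter.

For $L\in\cl{NSPACE}(m)$, the problem
$\{(z\#1^{2^{\lceil|z|/k\rceil}},k)\mid z\in L,\ k\ge1\}$ is also in
uniform-\cl{XNL}. Run its algorithm with a fixed $k>c/\epsilon$.
\end{proof}

Finally, we ask whether the levels differ in parameterized complexity. Separating
them under \cl{FPT} reductions would prove $\cl{P}\ne\cl{NP}$, so we work relative
to an oracle $A$. Following Ruzzo, Simon and Tompa \cite{RST}, a stack machine
writes each oracle query deterministically on a write-only tape. It may read the
stack while doing so, but may not change it. The class $\cl{AW[P]}^A$ is defined by
\eqref{eq:awp}, with $V$ given unrestricted access to $A$.

\begin{theorem}\label{thm:oracle}
There is an oracle $A$ with the following properties.
\begin{enumerate}
\item For every $i\ge1$, some problem in $\WNL_{i+1}^A$ has no \cl{FPT} reduction to
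any problem in $\WNL_i^A$, even if the reduction may query $A$.
\item $\WNL_2^A\not\subseteq\cl{AW[P]}^A$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof idea]
As a function of the oracle, acceptance with $i$ frames is computed by $i$ layers of
large disjunctions, alternating with monotone gates of small fan-in. We prove that
such a circuit cannot compute a skewed AND/OR tree that is easy with $i+1$ frames.
If it accepts many minimal true inputs, then false inputs that fool individual gates
can be combined into one false input that fools the circuit. For the second part, we
restrict a majority of large disjunctions to an ordinary majority.
\end{proof}

Praveen and Srivathsan describe an unsuccessful attempt to place the fixed levels in
\cl{AW[P]} by simulating one machine model with another \cite[Appendix~B]{PS}. By
Theorem~\ref{thm:param}, success would amount to $\WNL_i\subseteq\cl{AW[P]}$. For
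$i\ge2$, this inclusion does not relativize in the sense above.

\section{Summary and Open Problems}

A constant nesting depth leaves the classical complexity of evaluation at \cl{NP}.
The depth determines the exponent of the path length and, in the parameterized
setting, the height of the stack. Every entry in the following table is a
completeness result.
\begin{center}
\begin{tabular}{lll}
\toprule
Query level & Evaluation & Parameterized by query size\\
\midrule
$E_1$ & \cl{NP} \cite{PS} & $\WNL$\\
$E_i$, $i>1$ & \cl{NP} & $\WNL_i$\\
At most $\delta(N)$ & $\bigcup_c\cl{NTISP}(m^{c\,\delta(m^c)},m^c)$ & \\
Unbounded & \cl{PSPACE} \cite{LTV} & $\WNL_*$\\
\bottomrule
\end{tabular}
\end{center}
The questions that remain concern relations between the classes.
\begin{enumerate}
\item We have not decided whether the closure of $\WNL$ under \cl{FPT} reductions
equals \cl{W[SAT]} or \cl{W[P]}. The same holds for $\WNL_*$ against \cl{AW[SAT]}
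and the closure of uniform-\cl{XNL}. Any separation would prove
$\cl{P}\ne\cl{PSPACE}$, since otherwise all these closures equal \cl{FPT}.
\item Does strictness of the hierarchy $\WNL_i$, without an oracle, follow from a
standard hypothesis?
\item Does $\WNL_*$ contain deterministic space $f(k)\log|I|$? The argument of
Theorem~\ref{thm:xnl} gives no evidence against this.
\end{enumerate}

\appendix

\section{Details of Section~\ref{sec:eval}}

\subsection{Upper Bounds}

\begin{proof}[Proof of Lemma~\ref{lem:member}]
We implement the walk of Theorem~\ref{thm:upper}, without its clock. Call an
occurrence of a binding \emph{leading} if the nearest star or binding strictly
above it in the syntax tree exists and is a star. For $r\in E_i$, a branch contains
at most $i-1$ leading bindings. The machine pushes a frame on entering a leading
binding, and pops it on leaving that binding. It thus uses at most $i$ frames.

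Each frame has one slot for each occurrence of a binding in $r$, wide enough to
name an edge. Let $\beta$ be a binding, and let $j$ be the number of leading
bindings on the branch from the root to $\beta$, counting $\beta$ itself if it is
leading. The record of $\beta$ is its slot in frame $j+1$ from the bottom. On
entering $\beta$, the machine follows the edge named there. It rejects unless this
edge starts at the current node and has the right letter. The slot stays unchanged
throughout the scope of $\beta$, so every accepting run is a valid walk.

Conversely, no star lies between $\beta$ and the last of these $j$ leading
bindings, and if $j=0$ no star lies above $\beta$. Otherwise, the first binding
below that star would be another leading binding. So $\beta$ is entered at most
once during the lifetime of frame $j+1$. Given an accepting walk, we can therefore
fill in each frame, when it is created, with the edges that the walk will use.
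This gives an accepting run.

The work tape holds a position, a node, a few pointers, and the space needed to
evaluate a condition. This is $f(k)+O(\log N)$ cells. For arbitrary queries the
level is at most $k$, which gives membership in $\WNL_*$.
\end{proof}

\subsection{Lower Bounds}

A \emph{surface configuration} of a stack machine consists of its state, head
positions, work tape, and \emph{height}, the current number of frames. There are
$2^{O(f(k))}|I|^{O(1)}$ surface configurations. A \emph{run over} a stack $\sigma$
is a partial run that begins and ends with stack $\sigma$ and pops no frame of
$\sigma$. It is a sequence of ordinary moves, reads, and \emph{excursions}. An
excursion pushes a frame $\phi$, performs a run over $\sigma\phi$, and pops $\phi$.

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Membership is Lemma~\ref{lem:member}. For hardness, take a stack machine and an
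input $(I,k)$. Let $H$ be the bound on the height, which is $i$ or $f(k)$. Divide
each frame into $K=f(k)$ blocks from $D=\{0,1\}^\lambda$, and use $D$ as the set of
data values.

The nodes of $G$ include the surface configurations, a source $u$ and a sink $v$. A
\emph{chain} between two nodes is a path of $K$ steps through fresh inner nodes, in
which each step has parallel edges $\binom{a}{d}$ for all $d\in D$. For the legal
moves of the machine we add the following. Unspecified data values are arbitrary.
\begin{itemize}
\item An ordinary move from $\alpha$ to $\beta$ gives a $\lt{move}$ edge from
$\alpha$ to $\beta$.
\item A pop from $\alpha$ to $\beta$ gives a $\lt{pop}$ edge from $\alpha$ to
$\beta$.
\item A push from $\alpha$ to $\beta$ gives a chain from $\alpha$ to $\beta$.
\item A read at $\alpha$ of a bit in block $s$ of frame $j$ gives, for each
$d\in D$, an edge $\binom{\lt{read}_{j,s}}{d}$. It leads from $\alpha$ to the
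configuration that results if this block equals $d$.
\end{itemize}
We also add a chain from $u$ to the initial configuration, and a $\lt{pop}$ edge to
$v$ from each accepting configuration of height one. The query is $e^1$ from
\eqref{eq:stack}.

Let $\sigma$ be a stack of $h$ frames, let $\nu(x_{j,s})$ be block $s$ of its
$j$th frame, and let $\alpha$ be a surface configuration of height $h$. We claim
that $(\alpha,\beta)\in\sem{g^h}_\nu$ iff some run over $\sigma$ leads from
$\alpha$ to $\beta$. We use downward induction on $h$. The summand $\lt{move}$
matches exactly the ordinary moves. The test $x_{j,s}^=$ selects exactly the correct
outcome of a read. If $h=H$, there are no excursions and no further summand. If
$h<H$, the $K$ bindings of $e^{h+1}$ must traverse one whole chain. This is a push,
and it stores an arbitrary frame $\phi$ in $x_{h+1,1},\dots,x_{h+1,K}$. By
induction, $g^{h+1}$ then describes the runs over $\sigma\phi$, and the last letter
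performs a pop. So $e^{h+1}$ describes exactly the excursions, and the claim
follows.

In the same way, $e^1$ connects $u$ to $v$ iff, for some initial frame, a run over
that frame leads from the initial configuration to an accepting one. The query
lies in $E_H$ and depends only on $k$. The graph can be listed in space
$O(f(k)+\lambda)$. Hence this is a pl-reduction.
\end{proof}

\section{Details of Section~\ref{sec:compare}}

\subsection{Transitive Closure Logic}

\begin{proof}[Proof of Theorem~\ref{thm:tc}]
For hardness, we reduce from $\pEval$. The universe consists of the nodes and the
data values of the instance. For each letter $a$ of $r$, a relation $R_a(s,d,t)$
lists the edges with that letter. Singleton relations name $u$, $v$ and the values
of the free variables of $r$. Define
\begin{align*}
\varphi_\varepsilon(s,t)&:= (s=t), &
\varphi_{r+r'}(s,t)&:=\varphi_r(s,t)\vee\varphi_{r'}(s,t),\\
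\varphi_{a[c]}(s,t)&:=\exists d\,(R_a(s,d,t)\wedge c(d)), &
\varphi_{r\cdot r'}(s,t)&:=\exists z\,(\varphi_r(s,z)\wedge\varphi_{r'}(z,t)),\\
\varphi_{r^*}(s,t)&:=[\mathrm{TC}_{y,z}\,\varphi_r(y,z)](s,t), &
\varphi_{a\bind{x}(r)}(s,t)&:=\exists x\,\exists z\,(R_a(s,x,z)\wedge\varphi_r(z,t)).
\end{align*}
Here $d,y,z$ are fresh, $c(d)$ replaces $x^=$ by $x=d$ and $x^{\ne}$ by $x\ne d$,
and $\varphi_a$ omits the condition. By induction, if $s$ is a node, then
$\varphi_r(s,t)$ holds under $\nu$ iff $(s,t)\in\sem{r}_\nu$. We close the formula
using the singleton relations. Its length is bounded in terms of $k$, and the
construction is a pl-reduction.

For membership, we describe a recursive procedure that takes a subformula $\psi$ and
a truth value. It has a successful run iff $\psi$ has that value under the current
assignment. The value of each variable is kept among the local variables of the call
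that binds it. Local variables are saved in a frame during recursive calls, so the
assignment can be read from the stack.

Atomic formulas are checked against the input, one argument at a time. Connectives
are handled by recursive calls. A quantifier is handled by guessing an element or by
looping over all elements, according to the required truth value. For
$[\mathrm{TC}_{y,z}\,\chi](s,t)$, recall that both reachability and non-reachability
are in \cl{NL} \cite{Imm,Sze}. Run the appropriate algorithm on the adjacency matrix
defined by $\chi$. Whenever it reads an entry, guess the entry and confirm it by a
recursive call on $\chi$. Wrong guesses cannot be confirmed, and right guesses can.
The recursion has depth at most $k$, and each call has $O(\lambda)$ bits of local
variables, with an absolute constant. So the problem is in $\WNL_*$.

Closure under complement follows by negating the sentence.
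\end{proof}

\subsection{Two Circuit Lower Bounds}

Fix integers $q\ge2$ and $w,m,M\ge1$. Let $T_0$ be the conjunction of $q$ variables,
and let
\[
T_h=\bigwedge_{j=1}^{q}\ \bigvee_{l=1}^{w} T_{h-1}^{j,l},
\]
where the $T_{h-1}^{j,l}$ are copies of $T_{h-1}$ on disjoint variables. The
variables of $T_{h-1}^{j,l}$ form the \emph{block} $(j,l)$, and the blocks with the
same $j$ form \emph{row} $j$. Let $\Omega_h$ be the set of \emph{minterms} of $T_h$,
that is, its minimal satisfying assignments. For $h\ge1$, a minterm chooses in each
row one \emph{active} block and a minterm of $T_{h-1}$ inside it. It is zero
elsewhere. So $\Omega_h$ can be identified with
$(\{1,\dots,w\}\times\Omega_{h-1})^q$.

Let $\cE_0$ consist of the constants, the variables and the negated variables. Let
$\cE_h$ consist of the disjunctions of at most $M$ functions, each of which is a
monotone function of at most $m$ members of $\cE_{h-1}$. These classes increase with
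$h$ and are closed under fixing variables. If $g\in\cE_h$ and $g(z)=1$, then $z$ has
a \emph{certificate} of at most $m^h$ variables: every assignment that agrees with
$z$ on them satisfies $g$. To see this, choose a true disjunct and take the union of
certificates for its true arguments.

\begin{lemma}\label{lem:topdown}
Suppose $w>8m^{h+2}$. If $g\in\cE_h$ and $g\le T_h$, then $g$ accepts at most a
fraction $p_h=(2mM)^h\,2^{-q}$ of $\Omega_h$.
\end{lemma}
\begin{proof}
For $h=0$, the function $g$ must be the constant $0$, since $q\ge2$. Let $h\ge1$. It
suffices to show that each disjunct $g'=\mu(g_1,\dots,g_m)$ of $g$ accepts at most a
fraction $2mp_{h-1}$ of $\Omega_h$. Here $\mu$ is monotone and $g_t\in\cE_{h-1}$.
Suppose that $g'$ accepts a fraction $\rho>2mp_{h-1}$. In particular $\rho>2^{-q}$.
We construct an assignment that satisfies $g'$ but not $T_h$.

\emph{Step 1: spreading the active blocks.} For a set $J$ of rows and a choice
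$\zeta$ of the components of a minterm in those rows, let $\Omega_\zeta$ be the set
of minterms that extend $\zeta$. Let $\rho_\zeta$ be the fraction of them accepted by
$g'$. Choose $J$ and $\zeta$ to maximize $2^{-|J|}\rho_\zeta$. The maximum is at
least $\rho>2^{-q}$. Hence $\rho_\zeta\ge\rho$, and some row $j_0$ is not in $J$. Let
$X$ be the set of accepted members of $\Omega_\zeta$.

Each block $(j,l)$ with $j\notin J$ is active in at most a fraction $2/w$ of $X$.
Otherwise, $g'$ would accept more than a fraction $2\rho_\zeta$ of the members of
$\Omega_\zeta$ in which this block is active. By averaging, some extension $\zeta'$
of $\zeta$ to row $j$ would have $\rho_{\zeta'}>2\rho_\zeta$, contrary to maximality.

\emph{Step 2: finding arguments that are often fooled.} A \emph{corruption} of
$z\in\Omega_\zeta$ replaces the contents of the active block in row $j_0$ by an
assignment that falsifies $T_{h-1}$. Say that $g_t$ is \emph{fooled at} $z$ if some
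corruption of $z$ satisfies $g_t$.

Partition $\Omega_\zeta$ into classes by fixing all rows other than $j_0$ and the
active block of row $j_0$. Each class is a copy of $\Omega_{h-1}$, and its members
have the same corruptions. Suppose $g_t$ is not fooled on a class. Fixing the
variables outside that active block then turns $g_t$ into a member of $\cE_{h-1}$
that implies $T_{h-1}$. By induction, $g_t$ is true on at most a fraction $p_{h-1}$
of the class. Thus the number of $z\in\Omega_\zeta$ at which some $g_t$ is true but
not fooled is at most
\[
mp_{h-1}|\Omega_\zeta|<\tfrac12\rho\,|\Omega_\zeta|\le\tfrac12|X|.
\]
Let $Y_t$ be the set of $z\in X$ at which $g_t$ is fooled. Call $t$ \emph{heavy} if
$|Y_t|\ge|X|/(2m)$. The sets $Y_t$ with $t$ not heavy cover at most half of $X$. So
there is a $z^*\in X$ such that every $t$ with $g_t(z^*)=1$ is heavy. Since
$g'(z^*)=1$ and $\mu$ is monotone, $g'$ accepts every assignment that satisfies
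$g_t$ for all heavy $t$.

\emph{Step 3: fooling them together.} For each heavy $t$, choose $z_t\in Y_t$
uniformly and independently. By a fixed rule, choose a corruption $z'_t$ of $z_t$
that satisfies $g_t$, and a certificate $B_t$ for it with $|B_t|\le m^{h-1}$. Call a
block \emph{reserved by} $t$ if it lies in a row outside $J$ and meets $B_t$, or if
it is the active block of $z_t$ in row $j_0$. Each $t$ reserves at most $2m^{h-1}$
blocks. For heavy $t'\ne t$, Step~1 shows that a given block in a row outside $J$ is
active in $z_{t'}$ with probability at most $2m\cdot2/w$. So the probability that
some $z_{t'}$ has an active block reserved by some $t\ne t'$ is at most
\[
m^2\cdot2m^{h-1}\cdot\frac{4m}{w}=\frac{8m^{h+2}}{w}<1 .
\]
Fix a choice for which this does not happen. Let $y$ be the bitwise disjunction of
the $z'_t$, or the zero assignment if no index is heavy.

All the $z'_t$ agree on the rows in $J$. On the variables of $B_t$ outside those
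rows, every $z'_{t'}$ with $t'\ne t$ is zero. So $y$ agrees with $z'_t$ on $B_t$, and
$g_t(y)=1$ for every heavy $t$. By Step~2, $g'(y)=1$. In row $j_0$, however, each
block of $y$ is either zero or the falsifying assignment of a single corruption.
Hence $T_h(y)=0$, which contradicts $g'\le T_h$.
\end{proof}

Let $U$ be the function of $q$ rows of $w$ variables that is true iff more than half
of the rows contain a $1$.

\begin{lemma}\label{lem:maj}
For every $D$ there are infinitely many $q$ with the following property. If
$w\ge3mq$, then $U$ is not computed by any AND/OR formula of depth at most $D$ with
at most $q^D$ leaves, each of which is a decision tree of depth at most $m$.
\end{lemma}
\begin{proof}
Take such a formula, and assume that no tree repeats a query along a branch. In each
row choose one \emph{live} variable, uniformly and independently, and set the others
to zero. Then $U$ becomes the majority of $q$ bits.

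Put $t=D+1$. Fix a tree and a string $\beta\in\{0,1\}^t$. Follow the tree, answering
successive live variables by the bits of $\beta$, until a leaf or the $t$th live
variable is reached. Conditioned on which earlier queries were live, the next query
is live with probability at most $1/(w-m)\le1/(2mq)$. So $t$ live variables are met
with probability at most $\binom{m}{t}(2mq)^{-t}\le(2q)^{-t}$. Summing over all
$\beta$ and all trees gives at most $1/q<1$.

For some choice of live variables, every tree therefore has depth at most $D$ after
the restriction. Writing the trees in disjunctive normal form gives a circuit for
majority of depth $D+2$ and size $O_D(q^D)$. Majority has no AND/OR/NOT circuits of
constant depth and polynomial size \cite{FSS}, so this is impossible for infinitely
many $q$.
\end{proof}

\subsection{Construction of the Oracle}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
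For an input $(1^q,k)$ with $q\ge2$ and $k\ge1$, put $w=2^{k\lambda}\ge q^k$. For
$h\ge1$, regard the oracle bits at the strings $\langle h,q,k,z\rangle$ as values of
the variables $z$ of $T_h$. For $h=0$, regard them as values of the variables of $U$.
Let $Q_h$ be the set of inputs for which the corresponding function is true.

For every $A$ and $h\ge1$ we have $Q_h\in\WNL_{h+1}^A$. The machine loops over the
conjunctions with $h+1$ counters on its work tape. At each of the $h$ nested
disjunctions, it pushes a frame that names a disjunct. Similarly $Q_0\in\WNL_2^A$:
the machine guesses one variable in each row in turn, and counts those that are true.

There are countably many candidates to defeat. One kind is a description
\eqref{eq:awp} proposed for $Q_0$. The other is a reduction together with a stack
machine of height $h$, proposed for $Q_h$. We make each candidate obey its resource
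bounds for all oracles, by stopping it with a default result when it exceeds them.
We treat the candidates in turn, fixing finitely many oracle bits at each stage. At a
stage we choose $k$, and then $q$ so large that none of the variables for $(1^q,k)$
has been fixed. We set to zero the finitely many other unfixed bits that the
candidate could query on this input. It remains to show that the candidate errs on
some assignment to the variables. We then fix that assignment.

\emph{Candidates for $Q_0$.} Suppose $V$ runs in time $f(k)q^c$. Take $k=c+3$,
$m=q^{c+1}$ and $D=3f(k)$. For large $q$ we have $w\ge3mq$, $2^\lambda\le q^3$ and
$f(k)q^c\le m$. So \eqref{eq:awp} is a formula as in Lemma~\ref{lem:maj}, and it errs
for a suitable $q$.

\emph{Candidates for $Q_h$ with $h\ge1$.} Run the reduction with all variables set to
zero. Let $Z$ be the set of variables it queries, and let $(I',k')$ be its output.
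Let $s$ be the number of surface configurations of the stack machine on $(I',k')$,
and let $M$ be the number of possible frames. There is an integer $\gamma\ge1$,
independent of $k$, such that for each $k$ and all large $q$,
\[
|Z|+s^2+2s\le m:=q^\gamma \qquad\text{and}\qquad M\le q^{O_k(1)} .
\]
Take $k=\gamma(h+2)+1$. For large $q$ we then have $w>8m^{h+2}$ and $p_h<1/2$.

For a stack $\sigma$ of $j$ frames, let $R_{\sigma,\alpha,\beta}$ be the Boolean
function of the variables which says that some run over $\sigma$ leads from $\alpha$
to $\beta$. We count writing and asking a query as one move. For fixed $\sigma$, the
query is determined by the surface configuration in which writing begins. Since
reachability is monotone in the set of available moves, all the
$R_{\sigma,\alpha,\beta}$ are monotone functions of the following arguments:
\begin{itemize}
\item at most $2s$ literals, describing the answers to queries;
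\item if $j<h$, the at most $s^2$ functions
$\bigvee_\phi R_{\sigma\phi,\alpha',\beta'}$, describing the excursions.
\end{itemize}
By downward induction on $j$, these arguments lie in $\cE_{h-j}$.

Let $g$ say that the machine accepts $(I',k')$ and that all variables in $Z$ are
zero. For each initial frame, this is a monotone function of at most $m$ members of
$\cE_{h-1}$. Taking the disjunction over initial frames shows that $g\in\cE_h$.

Suppose the candidate is correct on all assignments. Whenever the variables in $Z$
are zero, the reduction outputs $(I',k')$. So $g\le T_h$, and $g$ accepts every
minterm that vanishes on $Z$. A given variable is true in at most a fraction $1/w$ of
the minterms. Hence $g$ accepts at least a fraction $1-m/w>1/2$ of $\Omega_h$. This
contradicts Lemma~\ref{lem:topdown}.
\end{proof}

\end{document}
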